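# On the unbounded solutions of the logistic equation with memory-based diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider three questions about the global dynamics of the logistic equation with memory-based diffusion: whether its solutions are bounded, whether the population persists, and whether a linearly stable equilibrium attracts all positive solutions. For attractive memory, all three answers are negative, for every choice of the parameters and already in one space dimension. We construct smooth positive solutions whose maximum grows at a doubly exponential rate while their total mass tends to zero. We also prove that no solution grows faster than doubly exponentially.

## 1. Introduction and main results

### 1.1. The logistic equation with memory-based diffusion

Shi, Wang, Wang and Yan [11] proposed the equation

$$
u_t=D_1u_{xx}+D_2\big(u\,u_x(t-\tau,x)\big)_x+ru(1-u),\quad 0<x<L,\qquad u_x|_{x=0,L}=0, \tag{1}
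$$

for animals whose movement responds to the population density they remember from $\tau$ units of time before. Here $D_1,r,\tau,L>0$. The memory is *attractive* if $D_2<0$ and *repulsive* if $D_2>0$. The model has many descendants, e.g. [1, 4, 12, 15]; see [14] for a survey.

It is known from [11] that (1) is globally well posed and that the linear stability of the equilibrium $u=1$ does not depend on the delay. Indeed, the characteristic equations

$$z+r+D_1k^2+D_2k^2e^{-z\tau}=0$$

have no roots with $\Re z\ge0$ if $|D_2|<D_1$. The later studies deal mostly with steady states and local bifurcations.

Much less is known about large solutions. The total mass is bounded, but the delayed term is of the same order as the diffusion, and the method of steps gives no pointwise bounds uniform in time. To our knowledge, the following questions have remained open.

* Is every positive solution of (1) bounded?
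* Does the population always persist?
* Does $u=1$ attract all positive solutions when $|D_2|<D_1$, or at least when $|D_2|$ is small?

### 1.2. On the existence of unbounded solutions

Our main result answers these questions for attractive memory.

**Theorem 1.** *Let $D_1,r,\tau,L>0$ and $D_2<0$ be arbitrary. Then (1) has a positive solution $u\in C^\infty([-\tau,\infty)\times[0,L])$ such that, for some $c,C>0$ and all $t\geq 0$,*

$$
c\,(5/4)^{t/\tau}\le\log\|u(t)\|_{\infty}\le C\,(5/4)^{t/\tau},\qquad \int_0^Lu(t,x)\,dx\le Ce^{-ct}. \tag{2}
$$

*Moreover, $u(t,\cdot)\to0$ locally uniformly outside a finite subset of $[0,L]$.*

**Corollary 2.** *If $-D_1<D_2<0$, the equilibrium $u=1$ is linearly stable for every delay and is not globally attractive for any delay. For all $D_2<0$, equation (1) is neither dissipative nor persistent. The same holds for the Neumann problem in every cylinder $(0,L)\times\Omega'\subset\mathbb R^n$.*

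The last assertion follows by considering solutions that depend on $x_1$ only.

The closest models behave differently. With an exponentially distributed memory, the equation becomes a Keller–Segel system [12]. Solutions of the one-dimensional Keller–Segel system are bounded even without logistic damping [10]. In its parabolic-elliptic logistic version, weak attraction preserves the global stability of the positive equilibrium [13]. When the delay is placed in the reaction term, Luckhaus [9] proved boundedness for the Dirichlet problem on an interval. The exponentially growing solutions found by Friesecke [3] require two space dimensions and a large delay. Theorem 1 needs no such restriction.

The exponent $5/4$ has a simple heuristic explanation. A high, narrow peak acts, one delay later, as a deep potential well that absorbs the individuals diffusing into it. They form a new Gaussian peak of some width $\sigma$ and height $M$. The inflow balances the logistic mortality, so $M^2\sigma$ is roughly constant. The curvature of the new peak is therefore of order $M\sigma^{-2}\approx\sigma^{-5/2}$, and the next peak has width $\sigma^{5/4}$. If the peaks are close enough to each other, they drain the population faster than it reproduces. Sections 3 and 4 justify this picture.

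### 1.3. On the maximal rate of growth

Doubly exponential growth is the fastest possible, for both kinds of memory.

**Theorem 3.** *Let $D_2\ne0$ and $\alpha\in(0,1)$. Let $u\ge0$ be a classical solution of (1) such that $\|u(t)\|_{C^{2+\alpha}}$ is bounded on bounded subsets of $[-\tau,\infty)$ and the history satisfies the boundary condition. Then $\log\|u(t)\|_\infty\le C(3/2)^{t/\tau}$ for some $C>0$ and all $t\ge0$.*

We do not determine the optimal base between $5/4$ and $3/2$. We also leave open the three questions of Section 1.1 for repulsive memory.

## 2. Some auxiliary results

Fix an integer $N\ge1$ and pass to the variables $Nx/L$, $\;N^2D_1t/L^2$, $\;|D_2|u/D_1$. Keeping the old letters, we obtain

$$
u_t=u_{xx}-(uv_x)_x+ru-\mu u^2, \tag{3}
$$

with $v(t,x)=-\operatorname{sign}(D_2)\,u(t-\tau,x)$ and some $\mu>0$. The new growth rate and delay are $rL^2/(N^2D_1)$ and $N^2D_1\tau/L^2$.

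We work with functions that are even and $2$-periodic in $x\in\mathbb R$. Their restrictions to $[0,N]$ satisfy the Neumann condition, and for $N=1$ every solution of (1) is obtained in this way. For any such potential $v$, integration of (3) gives

$$
\int_0^1u(t,x)\,dx\le\max\Big\{\int_0^1u(0,x)\,dx,\ r/\mu\Big\}. \tag{4}
$$

We write $[f]_{\alpha;I}$ for the Hölder seminorm in the space variable on $I$, omitting $I=\mathbb R$. We also set $Q_\varrho=(-\varrho^2,0]\times(-\varrho,\varrho)$.

**Lemma 4.** *Let $z\ge0$ solve $z_s=z_{yy}+bz_y+cz-\nu z^2$ in $Q_1$, where $\nu\ge0$. Set $I=\sup_s\int_{-1}^1z\,dy$. If $\|b(s)\|_{C^\alpha}+\|c(s)\|_{C^\alpha}+\nu I\le K$ for all $s$, then*

$$\|z(0)\|_{C^{2+\alpha}[-1/2,1/2]}\le C(K,\alpha)\,I.$$

*Proof.* We use Theorem 14 of the Appendix. Part (i) gives $z\le CI$ in $Q_{7/8}$, so $c-\nu z$ is bounded there. Part (ii) then bounds $z(s)$ in $C^1$ by $CI$ in $Q_{3/4}$. Hence $c-\nu z$ is bounded in $C^\alpha$, and part (iii) applies. ∎

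A large drift can be removed by following its characteristics, as in [6].

**Lemma 5.** *Let $u\ge0$ solve (3), let $0<\ell\le1$, and assume that on $[t-\ell^2,t]$*

$$\ell^2(r+\|v_{xx}\|_\infty)+\ell^{2+\alpha}[v_{xx}]_\alpha+\mu\ell\int_0^1u\,dx\le K .$$

*If $X'(s)=v_x(s,X(s))$ and $X(t)=x$, then*

$$
\sum_{j=0}^2\ell^j|\partial_x^ju(t,x)|+\ell^{2+\alpha}[u_{xx}(t)]_{\alpha;[x-\ell/2,x+\ell/2]}\le\frac {C(K,\alpha)}\ell\sup_{t-\ell^2\le s\le t}\int_{X(s)-\ell}^{X(s)+\ell}u(s,x')\,dx' .
$$

*Proof.* Apply Lemma 4 to $z(s,y)=u(t+\ell^2s,X+\ell y)$, where $X=X(t+\ell^2s)$. Here

$$b=\ell\big(v_x(X)-v_x(X+\ell y)\big),\qquad c=\ell^2(r-v_{xx}),\qquad \nu=\mu\ell^2. \qquad ∎$$

*Proof of Theorem 3.* Take $N=1$ and set

$$\Gamma(t)=1+\sup_{s\le t}\big(\|u_{xx}(s)\|_\infty^{1/2}+[u_{xx}(s)]_\alpha^{1/(2+\alpha)}\big).$$

For $t\ge1$, use (4) and Lemma 5 with $\ell=1/\Gamma(t-\tau)$. At time $t$ this gives

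$$u\le C\ell^{-1},\qquad |u_{xx}|\le C\ell^{-3},\qquad [u_{xx}]_\alpha\le C\ell^{-3-\alpha}.$$

Since $(3+\alpha)/(2+\alpha)\le3/2$ and $\Gamma$ is non-decreasing, we get $\Gamma(t)\le C\,\Gamma(t-\tau)^{3/2}$. Iteration proves the theorem. ∎

## 3. Solutions driven by a concentrating potential

### 3.1. Admissible potentials

From now on $\alpha=1/2$, and we drop it from the notation. We fix

$$\gamma=1/20,\qquad\beta=1/100,\qquad\theta=10^{-3},$$

and take $N$ so large that $r\le\theta$ and $\tau\ge1$ in (3). We also fix $J$ with $0<J\le\min\{1/(3\mu),\theta/(2C_0)\}$, where $C_0$ is the absolute constant of Lemma 7 below. For a small $\varepsilon>0$ and a large $\Lambda$, set

$$
\lambda(t)=\Lambda(5/4)^{t/\tau},\quad \delta(t)=e^{-\lambda(t)},\quad \rho=\delta^{4/5-\varepsilon},\quad \rho_0=\delta^{1-\varepsilon},
$$

$$
B(t)=\sqrt\Lambda\,\big(2(5/4)^{t/\tau}-(9/8)^{t/\tau}\big).
$$

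Note that $\delta(t+\tau)=\delta(t)^{5/4}$ and $0<\lambda'\le\lambda$.

We use the following conventions.

* The constants $c,C$ do not depend on $t$, $v$ or $\Lambda$.
* The symbol $o(1)$ refers to $\Lambda\to\infty$ and is uniform in $t$ and $v$. For instance, $\lambda$, $e^{B}$ and $e^{8t}$ are all $\delta^{-o(1)}$.
* $A\lesssim A'$ means $A\le\delta^{-k\varepsilon}A'$ for an absolute constant $k$ and all large $\Lambda$. We write $O^*(A')$ for a quantity whose modulus is $\lesssim A'$.

Only finitely many constants $k$ occur. We fix $\varepsilon$ so that each $k\varepsilon<10^{-5}$, and we choose $\Lambda$ last.

For $0<x\le1$ let $I_x=[7x/8,9x/8]$ and

$$\|f\|_x=\sum_{j=0}^2x^j\sup_{I_x}|f^{(j)}|+x^{5/2}[f'']_{I_x}.$$

**Definition 6.** A smooth, even, $2$-periodic potential $v$ is *admissible at time $t$* if $a(t):=-v_{xx}(t,0)>0$ and the following conditions hold with $\delta=\delta(t)$, $\rho=\rho(t)$:

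* **(A1)** $|\log a(t)-2\lambda(t)|\le B(t)$;
* **(A2)** $|\log a(t)-\log a(s)|\le\big((t-s)\delta^{-9/20}\big)^\beta$ for $0\le t-s\le\delta^{9/20}$;
* **(A3)** $\|v_{xx}(t)\|_\infty\le\delta^{-2-\varepsilon}$ and $[v_{xx}(t)]\le\delta^{-12/5-\varepsilon}$;
* **(A4)** $xv_x(t,x)\le\theta x^\gamma$ for $0<x\le1$;
* **(A5)** $\|v(t)\|_x\le\theta x^\gamma$ for $\rho\le x\le1$.

By (A1), $a=\delta^{-2+o(1)}$. Together with (A3), this gives

$$
v_x\le-ax/2,\qquad 0\le x\le\delta^{0.9}. \tag{5}
$$

Choose a smooth, even, $2$-periodic function $u_0$ such that

$$0\le u_0\le Jx\ \text{ on }[0,1],\qquad u_0=0\ \text{ on }[0,10\rho(0)],\qquad u_0\ge Jx/2\ \text{ on }[20\rho(0),1].$$

**Throughout Section 3, $v$ is admissible on $[-1,t^*]$, $u$ solves (3) with $u(0)=u_0$, and $t\le t^*$.** No estimate will depend on $t^*$. We put $u=0$ for $t<0$; this extension is a classical solution in the strip $|x|<10\rho(0)$.

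From (4), (A3) and the maximum principle,

$$
\mu\int_0^1u\,dx\le1,\qquad u\le\delta^{-3}. \tag{6}
$$

For $t\ge1/2$, Lemma 5 applies with $\ell=\delta^{1+\varepsilon}$. Since $|v_x|\le\delta^{-2-\varepsilon}|x|$, its characteristics satisfy $X(s)=(1+o(1))x$. In particular,

$$
|\partial_x^ju|\lesssim\delta^{-1-j},\qquad j=0,1,2,\quad t\ge1/2. \tag{7}
$$

On time intervals of length at most $1/\lambda^2$, the function $\delta$ changes only by a factor $1+o(1)$. We use this without further comment. It also implies

$$
\rho(s)\le(1+o(1))\rho(t)+o(1)\,x\qquad\text{for } t-x^2\le s\le t,\quad 0<x\le1. \tag{8}
$$

This is clear if $x\le1/\lambda(t)$. Otherwise $\rho(s)\le\rho(t-\tau)\le\delta(t)^{1/2}=o(1)x$.

### 3.2. Estimates away from the peak

**Lemma 7.** *Let $t\geq 0$ and $2\rho\le x\le1$, and assume that $t\ge1/2$ or $x\le5\rho$. Then, with an absolute constant $C_0$,*

$$\|u(t)\|_x\le \frac{C_0}x\sup_{t-x^2/16\le s\le t}\int_{3x/4}^{5x/4}u(s,x')\,dx'.$$

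*Proof.* Apply Lemma 4 to $u(t+x^2s/16,\,x+xy/4)$. By (8), (A5), (6) and the symmetry about $x=1$, its hypotheses hold with an absolute $K$. ∎

The next lemma shows that very little mass stays on the slopes of the well.

**Lemma 8.** *For every $t\ge0$,* $\ \displaystyle\int_{\rho_0}^{20\rho}xu(t,x)\,dx\le\delta^{2.38}$.

*Proof.* Fix $t_0\ge0$ and freeze $\delta,\rho,\rho_0$ at $t_0$. Let $t_1=\max\{0,t_0-\delta^\varepsilon\}$. For $t\in[t_1,t_0]$ put $T=t_0-t+4\rho^2$ and

$$
\zeta=x^pT^{-q}e^{-x^2/4T}\min\{1,(x/\rho_0)^n\},\qquad p=0.99,\quad q=1.485,\quad n=2+12/\varepsilon .
$$

Write $\mathcal L^*\zeta=\zeta_t+\zeta_{xx}+v_x\zeta_x+r\zeta$. For any $P$, the function $Z=x^PT^{-q}e^{-x^2/4T}$ satisfies

$$
\frac{Z_x}Z=\frac Px-\frac x{2T},\qquad\frac{Z_t+Z_{xx}}Z=\frac{P(P-1)}{x^2}-\frac{P+1/2-q}T .
$$

Consider first $x>\rho_0$. If $x\le2\rho$, then $\zeta_x\ge0$ and we use (A4). If $x\ge2\rho$, we use (A5). In both cases $v_x\zeta_x\le\theta(x^{-2}+T^{-1})\zeta$. Therefore

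$$\mathcal L^*\zeta\le\big((2\theta-0.0099)x^{-2}+(\theta-0.005)T^{-1}\big)\zeta\le0 .$$

For $x<\rho_0$, take $P=p+n$. Then $\zeta_x\ge P\zeta/(2x)$, and (5) yields

$$\mathcal L^*\zeta\le P(Px^{-2}-a/4)\zeta .$$

The right side is negative for $x\ge\delta^{1-\varepsilon/2}$. For smaller $x$ it is at most $P^2\delta^{(n-2)\varepsilon/2}\rho_0^{-2}T^{-q}\le1$.

The corner of $\zeta$ at $\rho_0$ is concave, and $\zeta=\zeta_x=0$ at $x=0$. Also $|\zeta_x(t,1)|\le\delta^3$, because $T\le2\delta^\varepsilon$. Multiplying (3) by $\zeta$ and using (6), we find

$$\frac d{dt}\int_0^1u\zeta\,dx\le C .$$

If $t_1>0$, then $\int u\zeta|_{t=t_1}\le\delta^{-q\varepsilon}/\mu$. If $t_1=0$, then $\int u_0\zeta\le CT^{1+p/2-q}\le C$. In either case $\int u\zeta|_{t=t_0}\lesssim1$.

At $t=t_0$ we have $x\le C\rho^{1-p+2q}\zeta$ on $[\rho_0,20\rho]$. Since $\rho^{1-p+2q}=\rho^{2.98}\lesssim\delta^{2.384}$, the lemma follows. ∎

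Consequently, the rest of the population sees the well as an absorbing boundary.

**Lemma 9.** *Set $\kappa=\delta^{0.38}$. For $t\ge0$ and $4\rho\le x\le1$,*

$$
\tfrac14Je^{-8t}x-\kappa\sqrt x\le u(t,x)\le2Je^{-t/80}x+\kappa\sqrt x . \tag{9}
$$

*Proof.* By Lemmas 7 and 8,

$$u(t,4\rho)\le C\delta^{2.38}\rho^{-2}\le\delta^{0.78}\le\kappa\sqrt{4\rho}.$$

Let $\mathcal Lf=f_t-f_{xx}+v_xf_x+(v_{xx}-r)f$, so that $\mathcal Lu+\mu u^2=0$. In the region considered, (A5) gives

$$|\mathcal Lf-f_t+f_{xx}|\le2\theta x^{\gamma-2}(x|f_x|+|f|).$$

Put $\varphi=2x-x^{1+\gamma}$ and $\psi=x+x^{1+\gamma}-x^3$. Both functions lie between $x$ and $2x$, and $\psi'(1)<0<\varphi'(1)$. Direct computation gives

$$
\mathcal L(e^{-t/80}\varphi)\ge\tfrac1{100}e^{-t/80}x,\qquad \mathcal L\psi\le6\psi,
$$

$$
\mathcal L(\kappa\sqrt x)\ge\kappa\big(\tfrac18x^{-3/2}-\lambda\sqrt x\big)\ge-\lambda^2\kappa x .
$$

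Since $\lambda^2\kappa=o(1)e^{-8t}$, the function $Je^{-t/80}\varphi+\kappa\sqrt x$ is a supersolution of $\mathcal L$. It dominates $u$ at $t=0$ and at $x=4\rho(t)$, and its slope at $x=1$ is positive. This proves the upper bound. In particular, $\mu u\le1$ in the region.

It follows that $\frac14Je^{-8t}\psi-\kappa\sqrt x$ is a subsolution of $\mathcal L+\mu u$. It is negative for $4\rho\le x\le20\rho$, lies below $u_0$ at $t=0$, and has negative slope at $x=1$. This proves the lower bound. ∎

**Corollary 10.** *For $t\ge1/2$,*

$$
u+\delta|u_x|\lesssim\delta^{0.38}\quad(4\rho_0\le x\le6\rho),\qquad\quad\|u(t)\|_x\le\theta x^\gamma\quad(4\rho_0\le x\le1). \tag{10}
$$

*Proof.* Let $4\rho_0\le x\le6\rho$. Lemma 8 bounds the mass in $[x/2,2x]$ by $C\delta^{2.38}/x$. Lemma 5 with $\ell=\delta^{1+\varepsilon}$ then gives $|\partial_x^ju|\lesssim\delta^{1.38-j}/x$ on $I_x$, which proves the first estimate. It also gives

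$$\|u(t)\|_x\lesssim\delta^{1.38}x^{-1}(x/\delta)^{5/2}\lesssim\delta^{0.08}.$$

This suffices, because $x^\gamma\ge\delta^{0.05}$.

For $x\ge6\rho$, Lemma 7 together with (8) and (9) gives $\|u(t)\|_x\le2C_0J\sqrt x\le\theta x^\gamma$. ∎

### 3.3. The shape of the peak

Set

$$\sigma(t)=a(t)^{-1/2}=\delta^{1+o(1)},\qquad R=\delta^{-2\varepsilon},\qquad G(y)=e^{-y^2/2},\qquad \eta=\tfrac{31}{20}\beta=0.0155 .$$

**Lemma 11.** *For each $t\ge3/4$ there is $M=M(t)\ge0$ such that $E(y)=u(t,\sigma y)-MG(y)$ satisfies*

$$
\sum_{j=0}^2|E^{(j)}(y)|\lesssim\delta^\eta MG(y)+\delta^{0.38}\quad(|y|\le R),\qquad[E'']_{[-R,R]}\lesssim\delta^\eta M+\delta^{0.38}. \tag{11}
$$

*Proof.* Freeze $\delta$ and $\sigma$ at $t$, and put $S=\delta^{-5\varepsilon}$. For $-S\le s\le0$, the function $U(s,y)=u(t+\sigma^2s,\sigma y)$ solves

$$
U_s=\mathcal AU:=U_{yy}+\big((y+g)U\big)_y+hU,\qquad g=-\sigma v_x-y,\quad h=\sigma^2(r-\mu U).
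$$

We have $g(s,0)=0$. By (A2), $|g_y(s,0)|\lesssim\delta^{(2-9/20)\beta}=\delta^\eta$. By (A3), $[g_y]\lesssim\delta^{1/10}$. With (7), we obtain

$$\|g(s)\|_{C^{3/2}}+\|h(s)\|_{C^1}\lesssim\delta^\eta\qquad\text{on }|y|\le4R .$$

Multiply $g$ and $h$ by a cut-off equal to $1$ for $|y|\le3R$ and to $0$ for $|y|\ge4R$. These bounds then hold on $\mathbb R$.

Let $\mathcal A_0$ be the operator with $g=h=0$, and let $f=(1+y^2)^{-1}$. For an absolute constant $C_1$ and some $\omega\lesssim\delta^\eta$,

$$
\mathcal A_0G=0,\qquad\mathcal A_0f\le-\tfrac12f+C_1G,\qquad|(\mathcal A-\mathcal A_0)f|\le\omega f,\qquad|\mathcal AG|\le\omega G .
$$

Take a second cut-off $\chi$, equal to $1$ for $|y|\le2R$ and to $0$ for $|y|\ge3R$. Then $W=\chi U$ solves $W_s=\mathcal AW+F$, where $F$ is supported in $2R\le|y|\le3R$. By (10), $|F|\lesssim\delta^{0.38}f$. Write $W=W_1+W_2$, where $W_1$ solves the homogeneous equation and $W_1(-S)=W(-S)\ge0$.

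*Estimate of $W_2$.* Since $S\omega=o(1)$, the function $\overline W=f+2C_1(s+S)G$ satisfies $(\partial_s-\mathcal A)\overline W\ge f/4$. By comparison, $|W_2|\lesssim\delta^{0.38}$.

*Estimate of $W_1$.* The quotient $z=W_1/G$ solves

$$z_s=z_{yy}+(g-y)z_y+(\mathcal AG/G)z .$$

Let $z^0$ solve this equation without its last term, with the same compactly supported initial datum. Then

$$e^{-\omega S}z^0\le z\le e^{\omega S}z^0 .$$

As $(g-y)_y\le-1/2$, two paths of the associated diffusion driven by the same noise approach each other at the exponential rate $1/2$. By (7) and $S=\delta^{-\varepsilon}R^2$,

$$|z^0_y(-1,\cdot)|\le e^{-(S-1)/2}\,e^{9R^2/2}\,\delta^{-2}\le\delta .$$

Set $M=z^0(-1,0)$. The function $\delta(1+y^2+3(s+1))$ is a supersolution of the equation for $z^0$, so it bounds $|z^0-M|$ for $-1\le s\le0$. Altogether,

$$|U-MG|\lesssim\delta^\eta MG+\delta^{0.38}\qquad\text{on }[-1,0]\times[-2R,2R].$$

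Finally, $(\partial_s-\mathcal A)(U-MG)=M\mathcal AG$, and $\|\mathcal AG/G\|_{C^{1/2}}\lesssim\delta^\eta$. Consider cylinders of radius $1/R$ with top centre $(0,y)$, $|y|\le R$. On each of them the rescaled coefficients are bounded in $C^{1/2}$, and $G$ varies by a bounded factor. Theorem 14(iii) now gives (11). ∎

### 3.4. The height of the peak

Denote by $\hat a(t)=-u_{xx}(t,0)$ the curvature of the new peak.

**Lemma 12.** *Let $t_0\ge1$ and $\delta=\delta(t_0)$. On the interval $[t_0-\frac12\delta^{0.47},t_0]$ we have $M=\delta^{-1/2+o(1)}$. Moreover, there is a function $m$ on this interval such that*

$$
ce^{-4t_0}\le m(t)\,a(t_0)^{1/4}\le C,\qquad|m'(t)|\le C, \tag{12}
$$

$$
\log\hat a(t)=\tfrac32\log a(t)+\log m(t)+\tfrac12\log(2/\pi)+O^*(\delta^\eta). \tag{13}
$$

*Proof.* Freeze $\rho$ at $t_0$ and consider $t\in[t_0-\delta^{0.47},t_0]$. By (A2), $\sigma(t)=(1+o(1))\sigma_0$, where $\sigma_0=\sigma(t_0)$.

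Let $\zeta$ equal $1$ on $[0,5\rho]$, equal $0$ on $[\sqrt\delta,1]$, and be linear in between. Put $m=\int_0^1u\zeta\,dx$. Then

$$
m'=\frac{u(t,\sqrt\delta)-u(t,5\rho)}{\sqrt\delta-5\rho}+\int_0^1uv_x\zeta'\,dx+rm-\mu\int_0^1u^2\zeta\,dx .
$$

By (9), the first term lies between $\frac15Je^{-8t_0}$ and $3J$. By (9) and (A5), the second term is $O(\delta^{\gamma/2})$.

On $[R\sigma,\sqrt\delta]$ we have $u\le1$ by (10), and $\int u\,dx\le C\delta$ by Lemma 8 and (9). Hence (11) implies

$$
m=\sqrt{\pi/2}\;M\sigma\,(1+O^*(\delta^\eta))+O(\delta),\qquad \int_0^1 u^2\zeta\,dx=(1+o(1))\frac{m^2}{\sqrt\pi\,\sigma_0}+O(\delta^{1/2}). \tag{14}
$$

Also $rm\le\delta^{1/2}m^2/\sigma_0+\sigma_0\delta^{-1/2}$. All the additive errors are $o(1)e^{-8t_0}$, and $1/2<1/\sqrt\pi<1$. Therefore

$$
\frac J6e^{-8t_0}-\frac{\mu m^2}{\sigma_0}\le m'\le4J-\frac{\mu m^2}{2\sigma_0}.
$$

Compare $m\ge0$ with the $\tanh$ and $\coth$ solutions of these two Riccati equations. Their relaxation times are $\delta^{1/2+o(1)}$, much shorter than $\delta^{0.47}$. This gives (12) on the second half of the interval, whatever the initial value of $m$.

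Now (14) yields $M=\sqrt{2/\pi}\,m\sigma^{-1}(1+O^*(\delta^\eta))=\delta^{-1/2+o(1)}$. By (11), $\hat a=M\sigma^{-2}(1+O^*(\delta^\eta))$, which is (13). ∎

## 4. Existence of unbounded solutions

### 4.1. The solution is again an admissible potential

**Lemma 13.** *Under the assumptions of Section 3, the potential $u(\cdot-\tau,\cdot)$ is admissible at time $t_0+\tau$ for every $t_0\in[1,t^*]$. Moreover, it satisfies (A2) with an additional factor $1/2$ on the right side.*

*Proof.* Write $\delta=\delta(t_0)$, and recall that $\delta(t_0+\tau)=\delta^{5/4}$.

**(A1).** By (12) and (13), $|\log\hat a(t_0)-\frac54\log a(t_0)|\le C(1+t_0)$. For large $\Lambda$,

$$B(t_0+\tau)-\tfrac54B(t_0)=\tfrac18\sqrt\Lambda\,(9/8)^{t_0/\tau}\ge C(1+t_0),$$

and (A1) follows.

**(A5).** This follows from (10), because $\rho(t_0+\tau)=\delta^{1-5\varepsilon/4}\ge4\rho_0(t_0)$.

**(A3).** For $|x|\le R\sigma$ use (11) with $M=\delta^{-1/2+o(1)}$. For $4\rho_0\le|x|\le1$ use (10). These regions overlap, and we obtain

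$$\|u_{xx}\|_\infty\le\delta^{-5/2-o(1)},\qquad[u_{xx}]\le\delta^{-3-o(1)} .$$

The required bounds are $\delta^{-5/2-5\varepsilon/4}$ and $\delta^{-3-5\varepsilon/4}$.

**(A4).** For $x\ge4\rho_0$ this is contained in (10). Otherwise let $x=\sigma y$ with $0<y\le R$. If $y\le\delta^{\eta/2}$, then (11) gives $u_{xx}<0$ on $[0,x]$, so $u_x\le0$. If $y\ge\delta^{\eta/2}$, the term $MG'=-yMG$ dominates the error $O^*(\delta^\eta MG)$. Hence $xu_x\le\delta^{0.37}\le\theta x^\gamma$.

**(A2).** Let $0<\Delta=t_0-t\le\delta^{9/16}$, and put

$$X=\Delta\delta^{-9/16}\le1,\qquad D=|\log\hat a(t_0)-\log\hat a(t)| .$$

We must show that $D\le X^\beta/2$.

Suppose first that $\Delta\ge\delta^{2.1}$, so that $X\ge\delta^{1.5375}$. By (13), (12) and (A2) for $v$,

$$
\begin{aligned}
D&\le\tfrac32(\Delta\delta^{-9/20})^\beta+\Delta\delta^{-1/2-o(1)}+O^*(\delta^{1.55\beta})\\
&\le X^\beta\Big(\tfrac32\delta^{0.1125\beta}+\delta^{1/16-o(1)}+O^*(\delta^{0.0125\beta})\Big)\le X^\beta/2 .
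\end{aligned}
$$

Suppose now that $Y:=\Delta\delta^{-2}\le\delta^{0.1}$. For $|x|\le\delta$ and times in $[t,t_0]$, equation (3), (A3) and (11) give $|u_t|\lesssim\delta^{-5/2}$. Thus $w=u(t_0)-u(t)$ satisfies

$$|w|\lesssim\delta^{-1/2}Y,\qquad[w'']\lesssim\delta^{-3}\qquad\text{on }[-\delta,\delta].$$

Taylor's formula with $d=\delta Y^{2/5}$ yields

$$|w''(0)|\le C\big(d^{-2}\sup|w|+d^{1/2}[w'']\big)\lesssim\delta^{-5/2}Y^{1/5}.$$

Since $\hat a=\delta^{-5/2+o(1)}$, we get $D\lesssim Y^{1/5}\le Y^\beta\delta^{0.019}$. On the other hand, $X^\beta=Y^\beta\delta^{0.014375}$. Again $D\le X^\beta/2$. ∎

### 4.2. Proof of Theorem 1

It remains to start the iteration. Let $\Phi$ be a smooth even function, supported in $[-1,1]$ and non-increasing on $[0,1]$, with $\Phi''(0)=-1$. Define a $2$-periodic potential by

$$V(t,x)=\delta(t)^{-2/5}\,\Phi\big(x\,\delta(t)^{-4/5}\big),\qquad|x|\le1 .$$

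It is admissible for all $t\ge-1$, with $a=\delta^{-2}$.

Choose a smooth function $\xi:\mathbb R\to[0,1]$ with $\xi=0$ for $t\le3\tau$ and $\xi=1$ for $t\ge4\tau$. Solve (3), with $u(0)=u_0$ and

$$v(t,x)=(1-\xi(t))V(t,x)+\xi(t)u(t-\tau,x),$$

by the method of steps. The solution is global, smooth, even and $2$-periodic, and it is positive for $t>0$.

We claim that $v$ is admissible for all $t\ge-1$. This is true up to $t=3\tau$. Suppose it holds up to some $t^*\ge3\tau$. By Lemma 13, $u(\cdot-\tau,\cdot)$ is admissible on $[2\tau,t^*+\tau]$. Conditions (A1) and (A3)–(A5) are convex in $v$, so they hold for $v$ up to $t^*+\tau$.

To check (A2), write

$$a(t)=(1-\xi(t))\,\delta(t)^{-2}+\xi(t)\,\hat a(t-\tau),\qquad X=(t-s)\delta(t)^{-9/20}\le1 .$$

With $\xi$ held fixed, the increment of $\log a$ between $s$ and $t$ is at most the larger of the increments for the two terms. Hence it is at most $X^\beta/2$. By (A1), the change of $\xi$ adds at most $Ce^{B(t)}(t-s)\le X^\beta/2$. The claim follows by induction.

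For $t\ge4\tau$ we have $v=u(\cdot-\tau,\cdot)$. So $u$ solves the rescaled equation (1), with the smooth positive history $u|_{[3\tau,4\tau]}$. By (10), (11) and Lemma 12,

$$\log\|u(t)\|_\infty=\big(\tfrac12+o(1)\big)\Lambda\,(5/4)^{t/\tau}.$$

By (9) and (12),

$$\int_0^1u(t,x)\,dx\le\delta(t)^{0.4}+Je^{-t/80}+\kappa(t)\le2Je^{-t/80}.$$

Estimate (9) also shows that $u(t,\cdot)\to0$ locally uniformly outside $2\mathbb Z$. We restrict $u$ to $[0,N]$, shift time by $4\tau$, and return to the original variables. The ratio $t/\tau$ is invariant under the rescaling, so (2) follows. ∎

## Appendix

We collect the interior estimates used above. Parts (i) and (ii) are the local maximum principle and a consequence of the interior $W^{2,1}_p$ estimate; see [7, Chapters VI and VII]. Part (iii) is the Schauder estimate without regularity in time, due to Brandt [2]; see also [5, 6, 8].

**Theorem 14.** *Let $0<\varrho<\varrho'\le1$ and $\alpha\in(0,1)$. Let $z$ be a bounded classical solution of*

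$$z_s=z_{yy}+bz_y+cz+f\quad\text{in }Q_{\varrho'},$$

*where $b,c,f$ are continuous and $|b|+|c|\le K$. The following estimates hold with $C=C(K,\alpha,\varrho,\varrho')$.*

1. *(i) If $z\ge0$ and $f\le0$, then $\sup_{Q_\varrho}z\le C\iint_{Q_{\varrho'}}z$.*
2. *(ii) If $f=0$, then $\sup_{Q_\varrho}|z_y|\le C\sup_{Q_{\varrho'}}|z|$.*
3. *(iii) If also $\|b(s)\|_{C^\alpha}+\|c(s)\|_{C^\alpha}\le K$ for all $s$, then*

$$\sup_{-\varrho^2<s\le0}\|z(s)\|_{C^{2+\alpha}[-\varrho,\varrho]}\le C\Big(\sup_{Q_{\varrho'}}|z|+\sup_s\|f(s)\|_{C^\alpha}\Big).$$
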